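# The Losev–Manin correspondence by parallel transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Main Theorem of Manin's paper *F-manifolds with flat structure and Dubrovin's duality* identifies formal solutions of $dB\wedge dB=0$ with representations of the homology algebra of the permutohedral varieties. The known proofs first determine all linear relations among the boundary strata. We give a proof that omits this step. A solution $B$ defines a flat connection, and the required representation is obtained by integrating its holonomy. The construction uses only calculus, and it proves a stronger statement about differential forms.

## 1. The theorem and its earlier proofs

### The varieties

For a nonempty finite set $S$, the permutohedral variety $L_S$ is a smooth compactification of the torus $X_S=(\mathbb C^*)^S/\mathbb C^*$, whose homogeneous coordinates we call $t_i$. Its fan [M, §5.3] gives the following atlas. Each ordering $w=(w_1,\dots,w_n)$ of $S$ gives a chart $\mathbb C^{n-1}$ with coordinates
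$$z_m=t_{w_m}/t_{w_{m+1}},\qquad 1\le m<n .$$
In this chart, $z_m=0$ is the boundary divisor $D_{I,J}$, where $I=\{w_1,\dots,w_m\}$ and $J=S\setminus I$. The remaining coordinates identify $D_{I,J}$ with $L_I\times L_J$.

More generally, cut the word $w$ into blocks and set $z_m=0$ at the cuts. This gives the closed stratum $L_{\tau_1}\times\dots\times L_{\tau_l}$ of the resulting ordered partition $\tau=(\tau_1,\dots,\tau_l)$ of $S$. Its class in $H_*(L_S)=H_*(L_S,\mathbb Q)$ is denoted by $\mu(\tau)$.

The inclusions $L_I\times L_J\subset L_{I\sqcup J}$ define a product on homology, and $\mu(\tau)=[L_{\tau_1}]\cdots[L_{\tau_l}]$. The classes $\mu(\tau)$ span the homology. This fact is part of the set-up in [M, §5.3.3], and we recall its short proof in §4.

### The statement

Let $k$ be a supercommutative $\mathbb Q$-algebra. Let $T$ be a free $k$-module with a finite homogeneous basis $(\Delta_a)$ and dual coordinates $(x^a)$. Let $E$ be an associative unital $k$-superalgebra. In [M], $k$ is a field of characteristic zero or a local Artin superalgebra over one, and $E$ is an endomorphism algebra. Put
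$$H_*T=\bigoplus_{n\ge1}\bigl(H_*(L_n)\otimes T^{\otimes n}\bigr)_{\mathbf S_n},\qquad L_n=L_{\{1,\dots,n\}} .$$

A representation $\rho:H_*T\to E$ is therefore a family of even multilinear expressions $\rho(\gamma;v_S)$, with $\gamma\in H_*(L_S)$ and $v_S=(v_i)_{i\in S}\in T^S$. The family must be invariant under relabelling and satisfy
$$\rho(\gamma\gamma';v_{I\sqcup J})=\rho(\gamma;v_I)\,\rho(\gamma';v_J)\qquad\text{for }\gamma\in H_*(L_I),\ \gamma'\in H_*(L_J). \tag{1}$$

An even $E$-valued formal series without constant term can be written uniquely as
$$B=\sum_{n\ge1}\sum_{a_1,\dots,a_n}\frac{x^{a_n}\cdots x^{a_1}}{n!}\,b(\Delta_{a_1},\dots,\Delta_{a_n})=\sum_{n\ge1}\frac{b(x^{\otimes n})}{n!},\qquad x=\sum_a x^a\Delta_a ,$$
with even supersymmetric maps $b:T^{\otimes n}\to E$. Let $B_\rho$ be the series whose coefficients are the *top correlators* $b(v_S)=\rho([L_S];v_S)$.

**Theorem A** ([M, §5.5 "Main theorem", Theorem 5.5.1], due to Losev and Manin [LM]).

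(a) *For every representation $\rho$, we have $dB_\rho\wedge dB_\rho=0$.*

(b) *If $dB\wedge dB=0$, then $B=B_\rho$ for a unique representation $\rho$.*

### Earlier proofs

The difficulty is existence in (b). Multiplicativity forces
$$\rho(\mu(\tau);v_S)=b(v_{\tau_1})\cdots b(v_{\tau_l}), \tag{2}$$
with the usual Koszul sign. But the classes $\mu(\tau)$ are linearly dependent. Every proof I know finds a complete list of their relations and then checks that (2) respects it.

* Losev and Manin [LM, §§2.7–2.9 and Theorem 3.3.1] start from the Danilov–Jurkiewicz presentation of the cohomology ring and extract the linear relations from it. Manin [M] refers to this proof.
* Batyrev and Blume [BB, §2.2] obtain the relations more simply. They reduce all strata to $n!$ standard ones and use the known rank of the homology. Dotsenko, Shadrin and Tamaroff [DST, Proposition 2.4.2] outline a proof by Gröbner bases for twisted associative algebras. These are the simplest earlier arguments I know.
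* One can also quote the list from the presentation of toric Chow groups [FS, Proposition 1.1], together with the equality of Chow groups and homology. This moves the difficulty into those two general theorems.

### What is new

We define $\rho$ by integrating a closed form, so that it is automatically well defined on homology.

**Theorem B.** *Suppose that $k\supset\mathbb R$ and $dB\wedge dB=0$. Then there are explicit smooth closed $E$-valued forms $\alpha_S=\alpha_S(v_S)$ on $L_S$, with components of even degree, such that:*

1. *$\alpha_S$ is even and multilinear as a function of $v_S$, and is compatible with relabelling;*
2. *the restriction of $\alpha_{I\sqcup J}$ to $D_{I,J}=L_I\times L_J$ is $\alpha_I\wedge\alpha_J$;*
3. *$\int_{L_S}\alpha_S=b(v_S)$.*

In the language of [SZ], every solution gives a Losev–Manin cohomological field theory whose axioms hold exactly for forms, and not only for cohomology classes.

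The proof uses the atlas above, one linear differential equation and Fubini's theorem. It needs no information about the homology of $L_S$: no ring presentation, list of relations, rewriting procedure, basis or Betti number. The equation $dB\wedge dB=0$ is used once, in formula (5). The completeness of the relations, on which the earlier proofs rest, becomes a corollary (§4).

To my knowledge, this construction and the resulting proof of (b) are new. The following ideas are borrowed.

* The transport of a flat form-valued connection is closed. This is due to Chen [C] (see also [I]); we prove the case we need.
* Losev [L] studies factorizing closed forms on $L_S$ and constructs examples from bicomplexes with a Hodge property. Here the only input is $B$.
* The idea of turning a combinatorial relation into closedness was suggested by the theorem that a tropical current is closed exactly when it is balanced; see [BH].
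* The argument for (a) is the standard one from [LM].

## 2. Theorem B implies Theorem A

**Signs.** All identities to be checked are multilinear in vectors of $T$. We may adjoin odd constants to $k$ and multiply each odd vector by a new one. It therefore suffices to treat even vectors, for which there are no Koszul signs. This is the "even rules" principle [DM, §1.7]. With this convention, $dB\wedge dB=0$ says that
$$[\partial_uB,\partial_vB]=0\ \text{ for all even }u,v,\qquad\text{where}\quad \partial_vB=\sum_{m\ge0}\frac{b(v,x^{\otimes m})}{m!}. \tag{3}$$

**Part (a).** Let $S=\{1,\dots,m+2\}$. The charts show that
$$\operatorname{div}(t_1/t_2)=\sum_{\substack{I\sqcup J=S\\ 1\in I,\ 2\in J}}\bigl(D_{I,J}-D_{J,I}\bigr). \tag{4}$$
A principal divisor is homologous to zero. Apply $\rho$ with the vectors $(u,v,x,\dots,x)$. By (1),
$$\sum_{p=0}^m\binom mp\bigl[\,b(u,x^{\otimes p}),\ b(v,x^{\otimes(m-p)})\,\bigr]=0 .$$
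The left side is $m!$ times the part of degree $m$ of $[\partial_uB_\rho,\partial_vB_\rho]$. This proves (3) for $B_\rho$.

**Part (b).** If $k\supset\mathbb R$, put
$$\rho(\gamma;v_S)=\int_\gamma\alpha_S(v_S).$$
Properties 1 and 2 of Theorem B say that $\rho$ is a representation, and property 3 says that $B_\rho=B$. Uniqueness follows from (2), since the $\mu(\tau)$ span.

For general $k$, first tensor everything with $\mathbb R$ over $\mathbb Q$. By (2), the resulting representation maps $H_*T$ into $E\subset\mathbb R\otimes_{\mathbb Q}E$. ∎

## 3. Proof of Theorem B

Write $t_i=\exp(-y_i-2\pi\sqrt{-1}\,\theta_i)$. Fix a smooth function $\beta$ on $\mathbb R$ with support in $[0,1]$ and integral $1$. Omitting wedge signs, put
$$\eta_i=\beta(y_i)\,dy_i,\qquad \omega_i=\eta_i\,d\theta_i,\qquad \omega_I=\prod_{i\in I}\omega_i .$$
Each $\omega_i$ has integral $1$ over its copy of $\mathbb C^*$.

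Think of the $t_i$ as points on a cylinder. We slide them all together through the band $0\le y\le1$ and compute a holonomy along this motion. Two distant clusters of points cross the band one after the other, so their holonomies multiply.

### Step 1. The flat connection

Fix even vectors $v_i$ for $i\in S$, and let $n=|S|$. Adjoin central even variables $\epsilon_i$ with $\epsilon_i^2=0$, and put $\epsilon_I=\prod_{i\in I}\epsilon_i$. Substitute the nilpotent element $\xi=\sum_i\epsilon_i\omega_iv_i$ into $B$:
$$B(\xi)=\sum_{\emptyset\ne I\subset S}\epsilon_I\,b(v_I)\,\omega_I .$$
The vector field $R=-\sum_i\partial/\partial\theta_i$ generates the diagonal action of $U(1)$ on $(\mathbb C^*)^S$, and $\iota_R\omega_i=\eta_i$. Define the odd form
$$A=A_S=\iota_R\,B(\xi)=\sum_{i\in S}\epsilon_i\,\eta_i\,(\partial_{v_i}B)(\xi),$$
where the last equality is the chain rule.

The form $A$ is a polynomial with constant coefficients in the closed forms $\eta_i$ and $d\theta_i$. Hence $dA=0$. The $\eta_i$ anticommute, so (3) gives
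$$A^2=\tfrac12\sum_{i,j}\epsilon_i\epsilon_j\,\eta_i\eta_j\,[\partial_{v_i}B,\partial_{v_j}B](\xi)=0 . \tag{5}$$
Since $A$ is $U(1)$-invariant and $\iota_RA=0$, it descends to $Y_S=(\mathbb C^*)^S/U(1)$.

### Step 2. Its holonomy

The fibres of $Y_S\to X_S$ are the flow lines of $\sum_i\partial/\partial y_i$. Let $\iota$ denote contraction with this vector field. Taking any one of the $y_i$ as a coordinate $s$ gives $Y_S=\mathbb R\times X_S$, and the field becomes $\partial_s$. A form killed by $\iota$ is then an $s$-dependent form on $X_S$, and on such forms $\iota d=\partial_s$.

The form $A$ vanishes for $s\ll0$ and for $s\gg0$. These conditions are always understood locally uniformly on $X_S$.

**Lemma.** *Over any open subset of $X_S$, there is a unique even form $U=U_S$ on $Y_S$ such that*
$$\iota U=0,\qquad dU=UA,\qquad U=1\ \text{ for } s\ll0. \tag{6}$$

*Proof.* Put $a=\iota A$. The conditions imply the linear equation $\partial_sU=Ua$. Its unique solution with $U=1$ for $s\ll0$ is
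$$U(s)=1+\sum_{l=1}^{n}\ \int_{s_1<\dots<s_l<s}a(s_1)\cdots a(s_l)\;ds_1\cdots ds_l . \tag{7}$$
The series stops because any product of $n+1$ of the $\epsilon_i$ is zero.

For this $U$, the odd form $W=dU-UA$ satisfies $\iota W=0$. Since $dA=A^2=0$, we have $dW=-(dU)A=-WA$. Contracting with $\iota$ gives $\partial_sW=Wa$. As $W=0$ for $s\ll0$, it follows that $W=0$. ∎

For $s\gg0$ we have $dU=0$ and $\iota U=0$. So $U$ is there independent of $s$, and is a closed form on $X_S$. **Define $\alpha_S$ to be the coefficient of $\epsilon_S$ in this closed form.** By (7),
$$\alpha_S=\sum_{\tau=(\tau_1,\dots,\tau_l)}b(v_{\tau_1})\cdots b(v_{\tau_l})\int_{s_1<\dots<s_l}a_{\tau_1}(s_1)\cdots a_{\tau_l}(s_l)\;ds_1\cdots ds_l . \tag{8}$$
Here $\tau$ runs over the ordered partitions of $S$, and $a_I=\iota\,\iota_R\,\omega_I$ is a real form of degree $2|I|-2$.

Formula (8) is multilinear in the $v_i$; read with Koszul signs, it defines $\alpha_S$ for vectors of any parity. Conditions (6) do not depend on which $y_i$ was chosen as $s$, so $\alpha_S$ is compatible with relabelling. This proves property 1.

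### Step 3. Factorization and extension to $L_S$

Let $S=I\sqcup J$ with $I$ and $J$ nonempty. Work over the open subset of $X_S$ where
$$y_i>y_j+1\qquad\text{for all } i\in I,\ j\in J. \tag{9}$$
Pull back the forms for $I$ and $J$ along the projections $Y_S\to Y_I$ and $Y_S\to Y_J$. These projections commute with the flows.

By (9), $\eta_i\eta_j=0$ for $i\in I$ and $j\in J$. Hence $A_S=A_I+A_J$. At a point where $A_I\ne0$, some $y_i$ with $i\in I$ is at most $1$, so $y_j<0$ for all $j\in J$. At such a point $U_J=1$, by (7). Thus $A_IU_J=U_JA_I$, and
$$d(U_IU_J)=U_IA_IU_J+U_IU_JA_J=U_IU_J\,A_S .$$
The uniqueness in the Lemma gives $U_S=U_IU_J$. Therefore
$$\alpha_S=\alpha_I\,\alpha_J\qquad\text{on the set (9)}. \tag{10}$$

We now show by induction on $n$ that $\alpha_S$ extends smoothly to $L_S$. For $n=1$ there is no boundary. For $n>1$, take a boundary point. It has $z_m=0$ in some chart; let $D_{I,J}$ be the corresponding divisor.

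Each $t_i/t_j$ with $i\in I$ and $j\in J$ is a monomial in this chart divisible by $z_m$. So (9) holds at all nearby points of the torus. There, by (10), $\alpha_S$ is the product of $\alpha_I$, a form in $z_1,\dots,z_{m-1}$, and $\alpha_J$, a form in $z_{m+1},\dots,z_{n-1}$. Both extend smoothly by induction.

Since $X_S$ is dense, these local extensions agree, and the extended form is closed and satisfies property 1. Setting $z_m=0$ in (10) gives property 2.

### Step 4. The integral

A term of (8) with $l$ blocks has degree $2(n-l)$. Since $L_S$ has real dimension $2(n-1)$, only $l=1$ contributes to $\int_{L_S}\alpha_S$.

Number $S=\{1,\dots,n\}$, take $s=y_1$, and identify $Y_S$ with the slice $\theta_1=0$. On this slice, $\iota_R\omega_S=\eta_1\omega_2\cdots\omega_n$. By Fubini's theorem,
$$\int_{L_S}\alpha_S=b(v_S)\int_{X_S}\int_{\mathbb R}a_S(s)\,ds=b(v_S)\int_{\mathbb R\times(\mathbb C^*)^{n-1}}\eta_1\,\omega_2\cdots\omega_n=b(v_S).$$
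This is property 3. Theorems B and A are proved. ∎

## 4. Complements

### The case of two points

For $S=\{1,2\}$, formula (8) reads
$$\alpha_S=P\,b(v_1)b(v_2)+(1-P)\,b(v_2)b(v_1)+b(v_1,v_2)\,dP\wedge d(\theta_1-\theta_2).$$
Here $P$ is a smooth function of $y_1-y_2$, equal to $0$ below $-1$ and to $1$ above $1$. This form on $L_S=\mathbb P^1$ is closed exactly when $b(v_1)$ and $b(v_2)$ commute.

### The relations among strata follow

**Corollary** ([LM]). *All $\mathbb Q$-linear relations among the $\mu(\tau)$ are linear combinations of the relations*
$$\sum_{\substack{I\sqcup J=K\\ i\in I,\ j\in J}}\bigl(\mu(\dots,I,J,\dots)-\mu(\dots,J,I,\dots)\bigr)=0,$$
*where $i\ne j$ lie in $K$ and the other blocks are fixed.*

*Proof.* These relations hold by (4). Let $Q_n$ be the vector space spanned by the ordered partitions of $\{1,\dots,n\}$, modulo these relations.

Take $k=\mathbb Q$ and let $T$ have an even basis $v_1,\dots,v_n$. Let $E$ be generated by symbols for the Taylor coefficients of $B$, subject only to the coefficients of the equations $[\partial_{v_i}B,\partial_{v_j}B]=0$. This algebra is $\mathbb N^n$-graded, and its component of degree $(1,\dots,1)$ is $Q_n$.

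By (2), the linear map $\gamma\mapsto\rho(\gamma;v_1,\dots,v_n)$ sends $\mu(\tau)$ to the class of $\tau$ in $Q_n$. So every relation among the $\mu(\tau)$ already holds in $Q_n$. ∎

The earlier methods also give this corollary over $\mathbb Z$. Ours works in characteristic zero, which is the setting of Theorem A.

### Why the strata span

We used this fact for uniqueness and for descent from $\mathbb R$ to $\mathbb Q$; it plays no part in Theorem B. For completeness, here is the standard argument (compare [F, §5.2]).

Given an ordered partition $\tau$ of $\{1,\dots,n\}$, list each block in increasing order to obtain a word $w(\tau)$. The torus orbits with $w(\tau)=w$ together form the coordinate subspace
$$\{z_m=0\text{ whenever }w_m>w_{m+1}\}$$
of the chart $w$. The closure of an orbit consists of the orbits of the refinements of its partition. Refining $\tau$ either preserves $w(\tau)$ or increases its number of inversions.

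Hence these subspaces, added in order of decreasing number of inversions, filter $L_n$ by closed sets whose successive differences are complex affine spaces. By the long exact homology sequences, the closures of these affine spaces span the homology. Each closure is a stratum.

### The duality statement in [M]

Theorem A is the result that [M] calls its Main Theorem. It is independent of the duality statement [M, Theorem 4.5.1], which needs an additional hypothesis. As printed, part (a) of that statement says the following: on an $F$-manifold with compatible flat structure and flat identity $e$, if $\varepsilon^{-1}$ is flat, then $X*Y=\varepsilon^{-1}\circ X\circ Y$ is again an $F$-manifold product.

For a counterexample, take flat coordinates $(p,q)$ with $q\ne0$ and the vector potential $(p^2/2+q^3/6)\partial_p+pq\,\partial_q$. Then $e=\partial_p$ and $\partial_q\circ\partial_q=qe$. The field $\varepsilon=q^{-1}\partial_q$ has the flat inverse $\partial_q$. The $F$-identity [M, (1.2)] for $*$, with $X=Y=\varepsilon$, would force $\mathrm{Lie}_\varepsilon(*)=0$. But $[\varepsilon,e]=0$ and $e*e=\partial_q$, so
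$$\mathrm{Lie}_\varepsilon(*)(e,e)=[q^{-1}\partial_q,\partial_q]=q^{-2}\partial_q\ne0 .$$
David and Strachan [DS] characterize the fields $\varepsilon$ for which $*$ is an $F$-manifold product.

## References

Where an arXiv identifier is given, statement numbers refer to the arXiv text.

[BB] V. Batyrev, M. Blume, *The functor of toric varieties associated with Weyl chambers and Losev–Manin moduli spaces*, Tohoku Math. J. 63 (2011); arXiv:0911.3607.

[BH] F. Babaee, J. Huh, *A tropical approach to a generalized Hodge conjecture for positive currents*, arXiv:1502.00299.

[C] K.-T. Chen, *Iterated path integrals*, Bull. Amer. Math. Soc. 83 (1977), 831–879.

[DM] P. Deligne, J. Morgan, *Notes on supersymmetry (following Joseph Bernstein)*, in *Quantum Fields and Strings: A Course for Mathematicians*, vol. 1, AMS, 1999.

[DS] L. David, I. A. B. Strachan, *Dubrovin's duality for F-manifolds with eventual identities*, arXiv:1006.0652.

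[DST] V. Dotsenko, S. Shadrin, P. Tamaroff, *Generalized cohomological field theories in the higher order formalism*, arXiv:2112.06015.

[F] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.

[FS] W. Fulton, B. Sturmfels, *Intersection theory on toric varieties*, Topology 36 (1997); arXiv:alg-geom/9403002.

[I] K. Igusa, *Iterated integrals of superconnections*, arXiv:0912.0249.

[L] A. Losev, *TQFT, homological algebra and elements of K. Saito's theory of primitive form: an attempt of mathematical text written by mathematical physicist*, arXiv:2301.01390.

[LM] A. Losev, Yu. Manin, *New moduli spaces of pointed curves and pencils of flat connections*, Michigan Math. J. 48 (2000), 443–472; arXiv:math/0001003.

[M] Yu. I. Manin, *F-manifolds with flat structure and Dubrovin's duality*, arXiv:math/0402451.

[SZ] S. Shadrin, D. Zvonkine, *A group action on Losev–Manin cohomological field theories*, arXiv:0909.0800.
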